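\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\low}{\mathrm{low}}
\newcommand{\free}{\mathrm{free}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Klein-Gordon-Schr\"odinger system]{The optimal range of local and global well-posedness for the Klein-Gordon-Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Klein-Gordon-Schr\"odinger system in dimension $d\le3$ with data of arbitrary size in $H^s\times H^\sigma\times H^{\sigma-1}$. We prove global well-posedness, with a real-analytic flow, if $s\ge-\frac14$, $\sigma\ge-\frac12$, $\sigma-2s\le\frac32$ and $\sigma-3\le s\le\sigma+2$, two corner points being excluded in 3D. For every other pair $(s,\sigma)$ the flow is not $C^2$. The local theory rests on an estimate of Kenig-Ruiz-Sogge type in a norm adapted to the finite speed of propagation of the wave part. The global theory below $L^2$ uses a commutator estimate in the time frequency.
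\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the Klein-Gordon-Schr\"odinger system
\begin{align}
i\partial_tu+\Delta u&=nu,\label{S}\\
\partial_t^2n+(1-\Delta)n&=|u|^2,\label{KG}\\
(u,n,\partial_tn)(0)&=(u_0,n_0,n_1)\label{data}
\end{align}
on $\R^d$, $d\in\{1,2,3\}$. It models the Yukawa interaction of a complex nucleon field $u$ with a real meson field $n$. The data are taken in the real Banach space
$$\cH^{s,\sigma}=H^s(\R^d,\mathbb C)\times H^\sigma(\R^d,\R)\times H^{\sigma-1}(\R^d,\R).$$
The energy is never used, and the signs of the nonlinearities play no role.

For $d=3$ Pecher \cite{P1} proved local well-posedness if
$$s>-\tfrac14,\quad\sigma>-\tfrac12,\quad\sigma-2s<\tfrac32,\quad\sigma-2<s<\sigma+1.$$
In \cite{P2} he obtained the same range for $d=2$, including $\sigma=-\frac12$. The proofs rely on the estimates of Bejenaru and Herr \cite{BH} and of Bejenaru, Herr, Holmer and Tataru \cite{BHHT} for the Zakharov system. He also showed that the flow is not $C^2$ if $s<-\frac14$, $\sigma<-\frac12$ or $\sigma-2s>\frac32$.

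Global well-posedness for $s=\sigma=0$, $d=3$, is due to Colliander, Holmer and Tzirakis \cite{CHT}. In \cite{P2} it was extended to $s\ge0$ with $s-\frac12\le\sigma<s+\frac32$ for $d=2$, and $s-\frac12<\sigma\le s+1$ for $d=3$. Recently Borges and Chan \cite{BC} proved global existence and scattering for small radial data in 3D if $s\ge0$ and $s-\frac12<\sigma<s+2$. We know of no global result for \eqref{S}--\eqref{data} with $s<0$. For the 3D wave-Schr\"odinger system Akahori \cite{A} obtained one for certain negative indices.

We determine all pairs $(s,\sigma)$ for which the flow is smooth, and show that for each of them all solutions are global. Call $(s,\sigma)$ \emph{admissible} if
\begin{equation}\label{adm}
s\ge-\tfrac14,\qquad\sigma\ge-\tfrac12,\qquad\sigma-2s\le\tfrac32,\qquad\sigma-3\le s\le\sigma+2,
\end{equation}
and if, in the case $d=3$, it differs from $(\frac32,-\frac12)$ and $(\frac32,\frac92)$.

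Let $\omega=(1-\Delta)^{1/2}$ and $\Sigma(t)=\omega^{-1}\sin t\omega$. A solution on $J=[t_0,t_1]$ is a solution of
$$u=e^{i(t-t_0)\Delta}u(t_0)+\cI(n,u),\qquad n=n_\free+\cB(u,u),$$
where $n_\free$ is the free Klein-Gordon wave with the data of $n$ at $t_0$, and
$$\cI(n,u)=-i\int_{t_0}^te^{i(t-t')\Delta}(nu)\,dt',\qquad\cB(u,v)=\int_{t_0}^t\Sigma(t-t')\Re(u\bar v)\,dt'.$$
For rough functions these operators are defined by continuous extension from functions of bounded spatial frequency (Propositions \ref{prodS} and \ref{prodW}). The space $S^{-1/4}$ is defined in Section 2. The local result is as follows.

\begin{theorem}\label{local}
Every point of $\cH^{-1/4,-1/2}$ has an open neighbourhood $U$, with a time $T>0$, such that for data in $U$ the problem \eqref{S}--\eqref{data} has a unique solution with $u\in S^{-1/4}([0,T])$. For every admissible $(s,\sigma)$ the flow $(u_0,n_0,n_1)\mapsto(u,n,\partial_tn)$ is a real-analytic map from $U\cap\cH^{s,\sigma}$ to $C^0([0,T],\cH^{s,\sigma})$.
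\end{theorem}

The range cannot be enlarged.

\begin{theorem}\label{ill}
Let $(s,\sigma)$ be not admissible and let $T>0$. No $C^2$ map from a neighbourhood of $0$ in $\cH^{s,\sigma}$ to $C^0([0,T],\cH^{s,\sigma})$ agrees with the flow on $H^\infty$ data.
\end{theorem}

Our main result is global well-posedness in the whole range.

\begin{theorem}\label{global}
Let $(s,\sigma)$ be admissible. For all data in $\cH^{s,\sigma}$ and all $T>0$ the problem \eqref{S}--\eqref{data} has a unique solution with $u\in S^{-1/4}([0,T])$. The flow is a real-analytic map from $\cH^{s,\sigma}$ to $C^0([0,T],\cH^{s,\sigma})$.
\end{theorem}

\noindent{\bf Remark.} In particular the flow is the unique continuous extension of the flow for $H^\infty$ data. Negative times are covered by the symmetry $(u,n)(t)\mapsto(\bar u,n)(-t)$. As in \cite{P1,P2}, ill-posedness means failure of $C^2$ dependence. We do not decide whether a merely continuous flow exists for some other pairs.

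In place of the convolution estimates of \cite{BH,BHHT} we use Proposition \ref{KRS}. Its proof follows the interpolation scheme of Kenig, Ruiz and Sogge \cite{KRS}. The use of resolvent bounds for time-dependent potentials goes back to Ruiz and Vega \cite{RV}. The new point is a norm which can be paired with a wave without loss of derivatives.

For $s\ge\sigma+1$ we use a difference version of the temporal weights which Candy, Herr and Nakanishi \cite{CHN} introduced for the Zakharov system in $d\ge4$. The analogues of the last two conditions in \eqref{adm} and of the excluded corners appear in their work. Sanwal \cite{Sa} treated the corresponding open region for that system in $d\le3$. The weights in Section 4 are those of the I-method \cite{CKSTT}, and the use of a wave Strichartz estimate with a source in $L^1_x$ is taken from \cite{P2}.

We fix some notation. The letters $\kappa,\lambda,\mu,\nu,\Lambda,K$ denote dyadic numbers $\ge1$. Let $\psi\in C_0^\infty((-2,2))$ be even, with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. The operators $P_{\le\lambda}$, $\Pi_{\le M}$ and $C_{\le M}$ have the symbols
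$$\psi(|\xi|/\lambda),\qquad\psi(\tau/M),\qquad\psi((\tau+|\xi|^2)/M).$$
We put $P_{>\lambda}=1-P_{\le\lambda}$, $P_1=P_{\le1}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$, and similarly for $\Pi$ and $C$. We write $u_\lambda=P_\lambda u$. ``Frequency'' alone means spatial frequency, and $L^pL^q=L^p_tL^q_x$. Finally
$$\partial n=(n,\partial_tn,\nabla n),\qquad\delta_hu(t)=u(t+h)-u(t),\qquad\gamma=\tfrac{d-1}4\le\tfrac12.$$

\section{Linear estimates}

Given $\lambda$, let $Q$, $q$ and $I$ run through the cells of the lattices $\mathbb Z^d$, $\lambda^{-1}\mathbb Z^d$ and $\lambda^{-1}\mathbb Z$, respectively. Define
\begin{gather*}
\|u\|_{Z^p_\lambda}=\Big(\sum_Q\Big(\sum_I\|u\|^2_{L^p_x(Q,L^2_t(I))}\Big)^{p/2}\Big)^{1/p},\qquad\|u\|_{Y_\lambda}=\lambda^{1/4}\|u\|_{Z^4_\lambda},\\
\|n\|_{W_\lambda}^2=\sum_Q\sup_I\sum_{q\subset Q}\|n\|^2_{L^\infty_t(I,L^2_x(q))},\qquad\|n\|_W=\sup_\lambda\|n\|_{W_\lambda},
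\end{gather*}
and $\|G\|_{W'}=\sup\{\|nG\|_{L^1}:\|n\|_W\le1\}$. These norms are monotone in the modulus of the function. Translations are uniformly bounded in them, hence so are convolutions with measures of bounded mass. We have $\|n\|_{L^\infty L^2}\le\|n\|_{W_1}$, and thus $\|G\|_{W'}\le\|G\|_{L^1L^2}$.

The norms of $Y_\lambda$ and $W$ satisfy
\begin{equation}\label{convex}
\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|^2\le\sum_j\|f_j\|^2 .
\end{equation}
By duality $\sum_j\|1_{E_j}G\|^2_{W'}\lesssim\|G\|_{W'}^2$ if the sets $E_j$ have bounded overlap. The inequalities of Minkowski and H\"older give, for $\nu\le\lambda$,
\begin{equation}\label{scales}
\|u\|_{Z^4_\lambda}\le\|u\|_{L^2L^4},\qquad\|u\|_{Z^4_\nu}\le\|u\|_{Z^4_\lambda}\le(\lambda/\nu)^{1/4}\|u\|_{Z^4_\nu}.
\end{equation}
In particular, if $u$ has frequency $\lesssim\nu$, then by Bernstein's inequality
\begin{equation}\label{bern}
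\|u\|_{Y_\lambda}\lesssim\lambda^{1/4}\nu^{d/4}\|u\|_{L^2}.
\end{equation}

\begin{lemma}
If $u$ and $v$ have frequency $\lesssim\lambda$, then for every $n$
\begin{align}
\|nuv\|_{L^1}&\lesssim\lambda^{-1/2}\|n\|_{W_\lambda}\|u\|_{Y_\lambda}\|v\|_{Y_\lambda},\label{H1}\\
\|nu\|_{L^2}&\lesssim\lambda^\gamma\|n\|_{W_\lambda}\|u\|_{Y_\lambda}.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Let $u^*=|u|*_x\lambda^d\langle\lambda x\rangle^{-d-1}$. Then $\sup_q|u(t)|\lesssim\inf_qu^*(t)$. So the numbers $u_{q,I}=\|u\|_{L^2_t(I,L^\infty_x(q))}$ satisfy
$$\|u_{q,I}\|_{\ell^4_Q\ell^2_I\ell^4_{q\subset Q}}\lesssim\lambda^{d/4}\|u^*\|_{Z^4_\lambda}\lesssim\lambda^\gamma\|u\|_{Y_\lambda}.$$
With $n_{q,I}=\|n\|_{L^\infty_t(I,L^2_x(q))}$ we have
$$\|nuv\|_{L^1(I\times q)}\le\lambda^{-d/2}n_{q,I}u_{q,I}v_{q,I},\qquad\|nu\|_{L^2(I\times q)}\le n_{q,I}u_{q,I}.$$
Now sum over $q$, $I$ and $Q$ by H\"older's inequality.
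\end{proof}

For $\beta\ge1$ let $\cR_\beta$ be the inverse of $i\partial_t+\Delta+i\beta$, that is
$$\cR_\beta F(t)=-i\int_{-\infty}^te^{(t-t')(i\Delta-\beta)}F(t')\,dt'.$$
We write $L=i\partial_t+\Delta+i$ and $\cR=\cR_1$. All constants are independent of $\beta$.

\begin{prop}\label{KRS}
For $F\in L^2$ we have $\|\cR_\beta P_\lambda F\|_{Z^4_\lambda}\lesssim\lambda^{-1/2}\|F\|_{Z^{4/3}_\lambda}$.
\end{prop}

\begin{proof}
Let $m(\tau)=m_0(|\tau-i\beta|/\lambda^2)$, where $m_0\in C_0^\infty((0,\infty))$ equals $1$ on $[\frac18,8]$. Where $m\ne1$, the symbol of $\cR_\beta P_\lambda$ is $O(\lambda^{-2})$. By \eqref{bern} and its dual, the part with the factor $1-m$ has norm $\lesssim\lambda^{d/2-2}\le\lambda^{-1/2}$. In the other part we may drop $P_\lambda$.

Let $T_z$ have the symbol $m(\tau)(|\xi|^2+\tau-i\beta)^{-z}$, $0\le\Re z\le2$, and write $y=\Im z$. On $Z^2_\lambda=L^2$ the operator $T_z$ has norm $\lesssim e^{\pi|y|}$. We claim that
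\begin{equation}\label{Z1}
|\langle T_zF,G\rangle|\lesssim e^{C|y|}\lambda^{-1}\|F\|_{Z^1_\lambda}\|G\|_{Z^1_\lambda}\qquad\text{if }\Re z=2.
\end{equation}
The $Z^p_\lambda$ are mixed Lebesgue spaces \cite{BP}, so Stein's interpolation theorem then gives the assertion at $z=1$. It suffices to prove \eqref{Z1} for $F,G$ supported over single unit cubes $Q',Q$. Let $R_0$ be the distance of their centres. We suppress factors $e^{C|y|}$.

{\bf Step 1:} The kernel for fixed $\tau$. Let $\zeta=(\tau-i\beta)^{1/2}$ with $\Re\zeta>0$. If $|\tau-i\beta|\sim\lambda^2$, then $|\zeta|\sim\lambda$. Moreover $\Re\zeta\gtrsim\lambda^{-1}$, since $2\Re\zeta\,\Im\zeta=-\beta$. At distance $R$ the kernel of $(\zeta^2-\Delta)^{-z}$ is the Bessel potential
$$\frac{2^{1-z}}{(2\pi)^{d/2}\Gamma(z)}(R/\zeta)^{z-d/2}\,\mathrm K_{z-d/2}(\zeta R).$$
By the integral formula \cite[\S7.3]{W} it equals $e^{-\zeta R}g(\tau,R)$, where
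$$g=\frac{c_d\,4^{-z}\zeta^{d-2z}}{\Gamma(z)\Gamma(p+1)}\int_0^\infty e^{-\theta}\theta^p(\theta+2\zeta R)^p\,d\theta,\qquad p=z-\frac{d+1}2 .$$
Here $\Re p=\frac{3-d}2\in[0,1]$. Since $\zeta'=1/(2\zeta)$ and $|2\zeta R|\le|\theta+2\zeta R|$, we get for $j\le2$
$$|\partial_\tau^jg|\lesssim\lambda^{d-4-2j}(1+\lambda R)^{\frac{3-d}2}\lesssim\lambda^{-1-2j}(1+R\Re\zeta).$$

{\bf Step 2:} Windows of length $\lambda$ in $\tau$. Let $\varphi_k(\tau)=\varphi(\tau/\lambda-k)$, $k\in\mathbb Z$, be a partition of unity with $\varphi\in C_0^\infty$. If $m\varphi_k\ne0$, then $|\tau-i\beta|\sim\lambda^2$ whenever $|\tau-k\lambda|\lesssim\lambda$. Put
$$t_k=R_0\Im\zeta'(k\lambda),\qquad\Phi(\tau)=it_k\tau-R\zeta(\tau).$$
We have $|\zeta'|\sim\lambda^{-1}$, $|\zeta''|\sim\lambda^{-3}$ and $\Re\zeta'\sim\lambda^{-2}\Re\zeta$. For $R=R_0+O(1)$ it follows that on the support of $\varphi_k$
$$\lambda|\Phi'|+\lambda^2|\Phi''|\lesssim1+R/\lambda+R\Re\zeta\lesssim1+R\Re\zeta .$$
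Since $|e^\Phi|=e^{-R\Re\zeta}$, we conclude that $|\partial_\tau^j(\varphi_kme^\Phi g)|\lesssim\lambda^{-1-j}$ for $j\le2$. Hence the convolution kernel of $\varphi_k(-i\partial_t)T_z$ at $(t,x-x')$ is $O(\langle\lambda(t-t_k)\rangle^{-2})$, uniformly in $x\in Q$ and $x'\in Q'$.

Choose $\tilde\varphi\in C_0^\infty$ with $\tilde\varphi\varphi=\varphi$. Let $F^k=\tilde\varphi(-i\partial_t/\lambda-k)F$, and define $G^k$ likewise. Young's inequality gives
\begin{equation}\label{win}
|\langle T_zF,G\rangle|\lesssim\lambda^{-1}\sum_k\|F^k\|_{L^2L^1}\|G^k\|_{L^2L^1}.
\end{equation}

{\bf Step 3:} Summation over $k$. We split the convolution defining $F^k$ into the intervals $I$ and apply Bessel's inequality for the functions $e^{ik\lambda t}$ on each of them. This gives
$$\Big(\sum_k|F^k(t,x)|^2\Big)^{1/2}\lesssim\lambda^{1/2}\sum_I\langle\lambda\operatorname{dist}(t,I)\rangle^{-2}\|F(\cdot,x)\|_{L^2(I)}.$$
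Integrate over $x\in Q'$, use Minkowski's inequality, and take the $L^2_t$ norm. The result is $\sum_k\|F^k\|^2_{L^2L^1}\lesssim\|F\|^2_{Z^1_\lambda}$. The same holds for $G$, so \eqref{win} implies \eqref{Z1}.
\end{proof}

Let $X_\lambda$ consist of the functions with frequencies in the support of the symbol of $P_\lambda$ and with finite norm
$$\|u\|_{X_\lambda}=\|u\|_{Y_\lambda}+\|u\|_{L^\infty L^2}+\sup_{M\ge1\text{ dyadic}}M^{1/2}\|C_Mu\|_{L^2}.$$
It controls $\|u\|_{L^2}$ and $M^{1/2}\|C_{>M}u\|_{L^2}$. By \eqref{scales} the norms for comparable $\lambda$ are equivalent. The last two terms are equivalent to the norm of $e^{-it\Delta}u$ in $(L^\infty\cap B^{1/2}_{2,\infty})(\R,L^2)$. A function $\chi(t)$ of bounded variation satisfies $\|\delta_h\chi\|_{L^2}\lesssim|h|^{1/2}$, so multiplication by $\chi$ is bounded on $X_\lambda$. In particular multiplication by $1_J$ is bounded uniformly in the interval $J$. We set
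$$\|u\|_{S^r}^2=\sum_\lambda\lambda^{2r}\|u_\lambda\|_{X_\lambda}^2,\qquad\|u\|_{S^r(J)}=\|1_Ju\|_{S^r}.$$

\begin{lemma}\label{Xlemma}
For all $\beta\ge1$ and $F\in L^2+L^1L^2$,
\begin{align}
\|u_\lambda\|_{X_\lambda}&\lesssim\beta^{1/2}\|u_\lambda\|_{L^2}+\beta^{-1/2}\|Lu_\lambda\|_{L^2},\label{transfer}\\
\|\cR_\beta F_\lambda\|_{X_\lambda}&\lesssim\sup\{|\langle F,v\rangle|:v\in X_\lambda,\ \|v\|_{X_\lambda}\le1\},\label{dual}\\
\|\cR_\beta F_\lambda\|_{X_\lambda}&\lesssim\min\big(\|F_\lambda\|_{L^1L^2},\beta^{-1/2}\|F_\lambda\|_{L^2}\big).\label{easy}
\end{align}
\end{lemma}

\begin{proof}
The $L^2$ identity for $\cR_\beta F_\lambda$ and Proposition \ref{KRS} give
\begin{equation}\label{en}
\|\cR_\beta F_\lambda\|^2_{L^\infty L^2}\le2\|F_\lambda\,\cR_\beta F_\lambda\|_{L^1}\lesssim\lambda^{-1/2}\|F\|^2_{Z_\lambda^{4/3}}.
\end{equation}
The dual estimate for $\beta=1$ yields $\|1_Je^{it\Delta}f_\lambda\|_{Y_\lambda}\lesssim\|f_\lambda\|_{L^2}$ for $|J|\le1$. Let $|J|=1/\beta$. Duhamel's formula, averaged over the initial time in $J$, shows that
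$$\|1_Ju_\lambda\|_{Y_\lambda\cap L^\infty L^2}\lesssim\beta^{1/2}\|1_Ju_\lambda\|_{L^2}+\beta^{-1/2}\|1_JLu_\lambda\|_{L^2}.$$
We sum the squares over a partition of $\R$, using \eqref{convex}. The last term of the $X_\lambda$ norm is estimated by Plancherel's theorem. This proves \eqref{transfer}.

The $X_\lambda$ norm is computed by testing against functions $G\in L^2$ of three types:
\begin{itemize}
\item[(a)] $\|G\|_{Z^{4/3}_\lambda}\le\lambda^{1/4}$;
\item[(b)] $\|G\|_{L^1L^2}\le1$;
\item[(c)] $G=M^{1/2}C_Mg$ with $\|g\|_{L^2}\le1$.
\end{itemize}
We claim that $|\langle\cR_\beta P_\lambda G,G'\rangle|\lesssim1$ for any two such functions. The map $u\mapsto\bar u(-t)$ preserves each type and conjugates $\cR_\beta$ to $\cR_\beta^*$, so the order of the types is irrelevant. The pair (a,a) is Proposition \ref{KRS}, the pair (a,b) is \eqref{en}, and (b,b) is clear. If $G$ has type (c), apply \eqref{transfer} to $\cR_\beta G$, with $M$ as the parameter.

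Thus $v=\cR_\beta^*P_\lambda G$ is bounded in $X_\lambda$, which proves \eqref{dual}. Finally \eqref{easy} follows from \eqref{dual} and \eqref{transfer}.
\end{proof}

By \eqref{transfer}, $\|e^{it\Delta}f\|_{S^r(J)}\lesssim\|f\|_{H^r}$ for $|J|\le1$. We turn to the wave part.

\begin{prop}\label{wave}
Let $J=[t_0,t_1]$, $|J|\le1$, and $(\partial_t^2+\omega^2)n=G\in L^1(J,L^2)$. Then
\begin{equation}\label{W1}
\|1_J\partial n\|_W\lesssim\|\partial n(t_0)\|_{L^2}+\|1_JG\|_{W'}.
\end{equation}
If $\partial n(t_0)=0$, then also
\begin{align}
\|1_J\partial n_\mu\|_W&\lesssim\mu(\log2\mu)^{1/2}\|G_\mu\|_{L^2(J,L^1)},\label{W2}\\
\|n_\mu\|_{L^2(J,L^\infty)}&\lesssim\mu\log(2\mu)\|G_\mu\|_{L^2(J,L^1)}.\label{W3}
\end{align}
\end{prop}

\begin{proof}
For a cube $q$ of side $1/\lambda$ let
$$\alpha_q=\sup\Big\{\Big\|\int_{t'}^t(\partial\Sigma)(t-t'')G(t'')\,dt''\Big\|_{L^2(q)}:t',t\in J,\ 0\le t-t'\le1/\lambda\Big\}.$$
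By finite speed of propagation $\alpha_q$ depends only on the values of $G$ over the concentric cube $3q$. Let $t_I$ be the left endpoint of $I\cap J$. The local energy inequality gives, for $t\in I\cap J$,
$$\|\partial n(t)\|_{L^2(q)}\le\|\partial n(t_I)\|_{L^2(3q)}+\alpha_q,\qquad\|\partial n(t_I)\|_{L^2(Q)}\le\|\partial n(t_0)\|_{L^2(3Q)}+\alpha_Q.$$
Consequently
\begin{equation}\label{fs}
\|1_J\partial n\|^2_{W_\lambda}\lesssim\|\partial n(t_0)\|^2_{L^2}+\sum_Q\alpha_Q^2+\sum_q\alpha_q^2 .
\end{equation}
This proves \eqref{W1} for $G=0$. The adjoint of a component of $\partial\Sigma(t-t'')$, applied to $f\in L^2$, is up to sign a component of $\partial\tilde n(t'')$ for the free wave $\tilde n(t'')=\Sigma(t-t'')f$. So duality and the case $G=0$ give $\alpha_q\lesssim\|1_{J\times3q}G\|_{W'}$. Now \eqref{W1} follows from \eqref{fs} and the dual of \eqref{convex}.

For $|t|\le1$ the kernel of $e^{it\omega}P_\kappa$ is $O(\kappa^3(1+\kappa|t|)^{-1})$. This is the usual dispersive estimate if $d=3$, and it is trivial if $d\le2$. Young's inequality gives \eqref{W3}. The $TT^*$ argument gives
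$$\Big\|\int_Je^{\pm it\omega}H_\kappa\,dt\Big\|_{L^2}\lesssim\kappa(\log2\kappa)^{1/2}\|H_\kappa\|_{L^2L^1}.$$
Summing over $\kappa$ we get, for any $H$ and any $\mu$,
$$\Big\|\int_Je^{\pm it\omega}H\,dt\Big\|_{L^2}\lesssim\mu(\log2\mu)^{1/2}\|(1-\mu^{-2}\Delta)H\|_{L^2L^1}.$$

Now consider $\alpha_q$ for the source $G_\mu$. If $\lambda\le\mu$, we take for $H$ the product of $1_{[t',t]}G_\mu$ with a bump function adapted to $5q$ and equal to $1$ on $3q$. We obtain
$$\alpha_q\lesssim\mu(\log2\mu)^{1/2}\sum_{j\le2}\mu^{-j}\|\nabla^jG_\mu\|_{L^2(J,L^1(5q))}.$$
If $\lambda>\mu$, the energy inequality gives $\alpha_q\lesssim\mu^{-1/2}\|G_\mu\|_{L^2(J\times3q)}$. In both cases Bernstein's inequality bounds $(\sum_q\alpha_q^2)^{1/2}$ by the right side of \eqref{W2}. We conclude by \eqref{fs}.
\end{proof}

We measure the wave part by
$$\|n\|^2_{V^\rho(J)}=\sum_\mu\mu^{2\rho-2}\|1_J\partial n_\mu\|_W^2,\qquad V^\rho=V^\rho(\R).$$
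This norm controls $(n,\partial_tn)$ in $L^\infty(J,H^\rho\times H^{\rho-1})$. For free waves and $|J|\lesssim1$ it is controlled by the data, by \eqref{W1}. A function on $J=[t_0,t_1]$, $|J|\le1$, will be extended to $\R$ by repeated even reflection, followed by multiplication with $\psi(t-t_0)$. The folding map $\R\to J$ is $1$-Lipschitz, so this extension is bounded from $V^\rho(J)$ to $V^\rho$, uniformly in $J$.

\section{Local well-posedness}

We begin with the interaction of Schr\"odinger waves of different frequencies.

\begin{lemma}\label{hl}
Let $u\in X_\nu$ and $v\in X_\lambda$, where $8\nu\le\lambda$, and let $M=\lambda^2/64$. Then
\begin{align*}
\Big|\iint nu\bar v\Big|\lesssim{}&\nu^\gamma\lambda^{-1}\|n\|_W\|u\|_{X_\nu}\|v\|_{X_\lambda}\\
&+\nu^\gamma\|\Pi_{>M}n\|_W\min\big(\|u\|_{X_\nu}\|v\|_{L^2},\|u\|_{L^2}\|v\|_{X_\lambda}\big).
\end{align*}
\end{lemma}

\begin{proof}
The squares of the frequencies of $v$ and $u$ differ by at least $3\lambda^2/16>6M$. So the integral of $\Pi_{\le M}n\,C_{\le M}u\,\overline{C_{\le M}v}$ vanishes, and
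$$\iint nu\bar v=\iint nu\,\overline{C_{>M}v}+\iint\Pi_{\le M}n\,C_{>M}u\,\overline{C_{\le M}v}+\iint\Pi_{>M}n\,u\,\overline{C_{\le M}v}.$$
For the first term use \eqref{H2} at scale $\nu$ and $\|C_{>M}v\|_{L^2}\lesssim\lambda^{-1}\|v\|_{X_\lambda}$. The latter bound and \eqref{bern} also give $\|C_{\le M}v\|_{Y_\lambda}\lesssim\|v\|_{X_\lambda}$.

By \eqref{H1} and \eqref{bern}, the second term is
$$\lesssim\lambda^{-1/4}\nu^{d/4}\|n\|_W\|C_{>M}u\|_{L^2}\|v\|_{X_\lambda},$$
and $\lambda^{-1/4}\nu^{d/4}\le\nu^\gamma$. The third term can be treated like the first or like the second, which gives the two entries of the minimum.
\end{proof}

Put $|n|_\mu=\|n\|_W+\mu\|\Pi_{>2^{-12}\mu^2}n\|_W$. Then
\begin{equation}\label{mu}
|n|_\mu\lesssim\mu\|n\|_W,\qquad|n_\mu|_\mu\lesssim\|n_\mu\|_W+\mu^{-1}\|\partial_tn_\mu\|_W\lesssim\mu^{-1}\|\partial n_\mu\|_W .
\end{equation}
From \eqref{dual}, \eqref{H1} and Lemma \ref{hl} we obtain
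\begin{equation}\label{dyadic}
\|\cR_\beta P_\lambda(n_\mu u_\nu)\|_{X_\lambda}\lesssim\Gamma\,|n_\mu|_\mu\|u_\nu\|_{X_\nu}.
\end{equation}
If $\frac14\le\nu/\lambda\le4$, then $\Gamma=\lambda^{-1/2}$ and only $\mu\lesssim\lambda$ contributes. Otherwise $\Gamma=\min(\lambda,\nu)^\gamma/\max(\lambda,\nu)$, and $\mu$ lies within a factor $4$ of $\max(\lambda,\nu)$.

For $0\le a\le1$ we also define
\begin{gather*}
[u]_\lambda=\|u\|_{X_\lambda}+\sup_{h\ne0}(\lambda|h|)^{-a}\|\delta_hu\|_{X_\lambda},\qquad\|u\|^2_{S^{r,a}}=\sum_\lambda\lambda^{2r}[u_\lambda]_\lambda^2,\\
\|n\|^2_{\tilde V^\rho}=\|n\|^2_{V^\rho}+\sum_\mu\mu^{2\rho-2}|\partial_tn_\mu|^2_\mu .
\end{gather*}
By \eqref{mu} and \eqref{W1}, $\tilde V^\rho$ contains $V^{\rho+1}$, and it contains $\psi(t)n_\free$ for data in $H^\rho\times H^{\rho-1}$.

\begin{prop}\label{prodS}
Let $\rho\ge-\frac12$, $0\le a\le1$ and $\max(r,a-r)\le\rho+1$, the last inequality being strict if $(d,\rho)=(3,-\frac12)$. Then
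$$\|\cR(nu)\|_{S^r}\lesssim\|n\|_{V^\rho}\|u\|_{S^r},\qquad\|\cR(nu)\|_{S^{r,a}}\lesssim\|n\|_{\tilde V^\rho}\|u\|_{S^{r,a}}.$$
\end{prop}

\begin{proof}
We prove the second estimate. The first follows in the same way, with $a=0$ and without differences. Let
$$b_\mu=\mu^\rho\big(|n_\mu|_\mu+\mu^{-1}|\partial_tn_\mu|_\mu\big),\qquad c_\nu=\nu^r[u_\nu]_\nu.$$
Then $|\delta_hn_\mu|_\mu\lesssim(\mu|h|)^a\mu^{-\rho}b_\mu$. Since $\delta_h(nu)=\delta_hn\cdot u(\cdot+h)+n\,\delta_hu$, estimate \eqref{dyadic} gives
$$[\cR P_\lambda(n_\mu u_\nu)]_\lambda\lesssim\Gamma\,(1+\nu/\lambda)^a\mu^{-\rho}\nu^{-r}b_\mu c_\nu .$$
Therefore
\begin{align*}
\lambda^r[\cR P_\lambda(nu)]_\lambda\lesssim{}&\sum_{\nu\sim\lambda}c_\nu\sum_{\mu\lesssim\lambda}\lambda^{-1/2}\mu^{-\rho}b_\mu+\sum_{\mu\sim\lambda}b_\mu\sum_{\nu\le\lambda}\Big(\frac\nu\lambda\Big)^{\rho+1-r}\nu^{\gamma-\rho-1}c_\nu\\
&+\sum_{\mu\sim\nu\ge\lambda}\Big(\frac\lambda\nu\Big)^{\rho+1+r-a}\lambda^{\gamma-\rho-1}b_\mu c_\nu .
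\end{align*}
We have $\gamma\le\rho+1$, with equality only for $(d,\rho)=(3,-\frac12)$. So the two inner sums are $O(\|b\|_{\ell^\infty})$ and $O(\|c\|_{\ell^\infty})$. The sum of the last term over $\lambda$ is $O(\|b\|_{\ell^2}\|c\|_{\ell^2})$.
\end{proof}

\begin{prop}\label{prodW}
If $r\ge-\frac14$ and $|J|\le1$, then
$$\|\cB(u,v)\|_{V^{r+1}(J)}\lesssim\|u\|_{S^r(J)}\|v\|_{S^r(J)}.$$
\end{prop}

\begin{proof}
Let $u,v$ vanish outside $J$. By \eqref{H1} and \eqref{scales},
\begin{equation}\label{uv}
\|u_\lambda\bar v_\nu\|_{W'}\lesssim\min(\lambda,\nu)^{-1/2}\|u_\lambda\|_{X_\lambda}\|v_\nu\|_{X_\nu}.
\end{equation}
By symmetry we consider only $\nu\le\lambda$. Put $c_\lambda=\lambda^r\|u_\lambda\|_{X_\lambda}$ and $c'_\nu=\nu^r\|v_\nu\|_{X_\nu}$. By \eqref{W1} the contribution to $\mu^r\|1_J\partial P_\mu\cB(u,v)\|_W$ is
$$\lesssim\sum_{\lambda\sim\mu}c_\lambda\sum_\nu\nu^{-1/2-r}c_\nu'+\mu^r\sum_{\lambda\sim\nu\gtrsim\mu}\lambda^{-1/2-2r}c_\lambda c'_\nu .$$
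The last term is $\lesssim\mu^{-1/2-r}\|c\|_{\ell^2}\|c'\|_{\ell^2}$, so both terms are square summable in $\mu$.
\end{proof}

Functions of bounded frequency are dense in all these spaces. Hence $\cR(nu)$ is continuous in $t$ with values in $H^r$, and $\partial\cB(u,v)$ is continuous with values in $H^r$.

\begin{prop}\label{linear}
Let $\rho\ge-\frac12$ and $|r|<\rho+1$. For $|J|\le1$ and every $\Lambda$,
\begin{equation}\label{small}
\|\cI(n,u)\|_{S^r(J)}\lesssim\big(\|P_{>\Lambda}n\|_{V^\rho(J)}+C_\Lambda|J|\,\|n\|_{V^\rho(J)}\big)\|u\|_{S^r(J)}.
\end{equation}
For every compact interval $J$ and every $n\in V^\rho(J)$ the operator $1-\cI(n,\cdot)$ is invertible on $S^r(J)$. Its inverse depends analytically on $n$.
\end{prop}

\begin{proof}
Let $t_0=0$. On $J$ we have $\cI(n,u)=e^t\cR(n\,e^{-t}1_Ju)$. We apply Proposition \ref{prodS} to $P_{>\Lambda}n$, and the $L^1L^2$ bound in \eqref{easy} to $P_{\le\Lambda}n$. This gives \eqref{small}.

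Now choose $\Lambda$ large and divide $J$ into short intervals. On each of them $\cI(n,\cdot)$ has norm at most $\frac12$, so $u=f+\cI(n,u)$ can be solved uniquely step by step. Inversion of bounded operators is analytic.
\end{proof}

\begin{prop}\label{endpoint}
There is $\varepsilon_0>0$ with the following property. Let $U_{R,\Lambda}$ be the set of data of norm $<R$ in $\cH^{-1/4,-1/2}$ with $\|P_{>\Lambda}(n_0,n_1)\|_{H^{-1/2}\times H^{-3/2}}<\varepsilon_0$. There is $T=T(R,\Lambda)\in(0,1]$ such that all data in $U_{R,\Lambda}$ have a unique solution with $u\in S^{-1/4}([0,T])$. In this space $u$ depends analytically on the data.
\end{prop}

\begin{proof}
We solve
$$u=e^{it\Delta}u_0+\cI(n_\free,u)+\cI(\cB(u,u),u),$$
using \eqref{small} with $r=-\frac14$ and $\rho=-\frac12$. The linear operator has norm $\lesssim\varepsilon_0+C_\Lambda TR$. Since $\cB$ maps into $V^{3/4}$, the trilinear operator has norm $\lesssim\kappa^{-5/4}+C_\kappa T$ for every $\kappa$. This norm therefore tends to $0$ with $T$. The contraction principle for polynomial maps gives existence and analyticity. The same bounds show that two solutions of finite norm which agree up to some time also agree slightly longer.
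\end{proof}

Two further estimates are needed to propagate regularity in the full range.

\begin{prop}\label{highS}
Let $(s,\sigma)$ be admissible, $s\ge\sigma+1$, and $J=[0,T_1]\subset[0,1]$. For $n\in\tilde V^\sigma$ the solution operator $u_0\mapsto u$ of the linear equation \eqref{S} is bounded from $H^s$ to $C^0(J,H^s)$, and it depends analytically on $n$.
\end{prop}

\begin{proof}
We may assume $s\ge1$. Otherwise we interpolate between $s=1$ and Proposition \ref{linear} with $r=0$. Put $a=\min(1,\frac{2s}3)$ and $r=s-a$. The hypotheses of Proposition \ref{prodS} hold with $\rho=\sigma$: if $s\le\frac32$ then $r=a-r=\frac s3$, and if $s>\frac32$ then $a-r<r=s-1$ and $\sigma>-\frac12$. Let
$$\|w\|_E=\|w\|_{S^{r,a}}+\Big(\sum_\lambda\lambda^{2s}\|w_\lambda\|^2_{L^\infty L^2}\Big)^{1/2}.$$

{\bf Step 1:} $\|\cR(nw)\|_E\lesssim\|n\|_{\tilde V^\sigma}\|w\|_E$. Only the second part of the norm remains to be estimated. Let $z=\cR P_\lambda(nw)$ and $M=\lambda^2/64$. Since $\Pi_{>M}z$ is an average of differences,
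$$\|\Pi_{>M}z\|_{L^\infty L^2}\lesssim\lambda^{-a}[z]_\lambda,$$
which is sufficient. At frequency $\lambda$ the symbol of $\Pi_{\le M}\cR$ has $j$-th $\tau$-derivative $O(\lambda^{-2-2j})$. Hence
$$\|\Pi_{\le M}z\|_{L^\infty L^2}\lesssim\lambda^{-2}\|P_\lambda(nw)\|_{L^\infty L^2}.$$
Put $b_\mu=\mu^\sigma\|n_\mu\|_{L^\infty L^2}$ and $c_\nu=\nu^s\|w_\nu\|_{L^\infty L^2}$. By Bernstein's inequality and $\sigma\ge\frac d2-2$,
\begin{align*}
\lambda^{s-2}\|P_\lambda(nw)\|_{L^\infty L^2}\lesssim{}&\sum_{\nu\sim\lambda}c_\nu\sum_{\mu\lesssim\lambda}\Big(\frac\mu\lambda\Big)^2b_\mu+\sum_{\mu\sim\nu\ge\lambda}\Big(\frac\lambda\nu\Big)^{s+\sigma}b_\mu c_\nu\\
&+\sum_{\mu\sim\lambda}b_\mu\sum_{\nu\le\lambda}\Big(\frac\nu\lambda\Big)^{\sigma+2-s}\nu^{\frac d2-2-\sigma}c_\nu .
\end{align*}
This is square summable in $\lambda$. Indeed $s+\sigma>0$, and the two exponents in the last sum vanish simultaneously only for $(d,s,\sigma)=(3,\frac32,-\frac12)$.

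{\bf Step 2:} Short time intervals. Let $\eta(t)=e^{-t}\psi(t)$. Applying \eqref{transfer} to $\eta e^{it\Delta}f$ and to its time derivative, we get
$$\|\eta e^{it\Delta}f\|_{S^r}\lesssim\|f\|_{H^r},\qquad\|\eta e^{it\Delta}f\|_E\lesssim\|f\|_{H^s}.$$
For $T\le1$ let $p=\psi(t/T)P_{\le\Lambda}n$ and $\tilde n=P_{>\Lambda}n+p$. Consider the equation
\begin{equation}\label{weq}
w=\eta e^{it\Delta}u_0+\big\{\cR(\tilde nw)-\eta e^{it\Delta}\cR(\tilde nw)(0)\big\}.
\end{equation}
For $n$ in a bounded set, $\|p\|_{L^1L^\infty}\le C_\Lambda T$ and $\|\delta_hp\|_{L^1L^\infty}\le C_\Lambda|h|^a$. So \eqref{easy} gives
$$\|\cR(pw)\|_{S^r}\le C_\Lambda T\|w\|_{S^r},\qquad\|\cR(pw)\|_E\le C_\Lambda\big(T\|w\|_E+\|w\|_{S^r}\big).$$
Give $E$ the equivalent norm $\|w\|_{S^r}+\varepsilon\|w\|_E$. The operator in braces then has norm
$$\lesssim\|P_{>\Lambda}n\|_{\tilde V^\sigma}+C_\Lambda(T+\varepsilon).$$
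We choose $\Lambda$ large and then $T,\varepsilon$ small. Then \eqref{weq} has a solution $w\in E$, which is linear in $u_0$ and analytic in $n$.

Each $w_\lambda$ is continuous in time, so $w\in C^0(\R,H^s)$. On $[0,T]$ the function $e^tw$ solves \eqref{S} with datum $u_0$, so it equals $u$ by Proposition \ref{linear}. The same $T$ works for every initial time, and finitely many steps cover $J$.
\end{proof}

\begin{prop}\label{highW}
Let $(s,\sigma)$ be admissible, $\sigma\ge1$ and $|J|\le1$. Then
$$\|\partial\cB(u,v)\|_{C^0(J,H^{\sigma-1})}\lesssim\|u\|_*\|v\|_*.$$
Here $\|u\|_*=\|u\|_{S^s(J)}$ if $\sigma<s+2$, and $\|u\|_*=\|u\|_{S^s(J)}+\|(i\partial_t+\Delta)u\|_{L^2(J,H^s)}$ otherwise.
\end{prop}

\begin{proof}
Let $c_\lambda=\|u_\lambda\|_*$ and $c'_\nu=\|v_\nu\|_*$. By symmetry it suffices to estimate
$$A_{\lambda\nu}(t)=\int_{t_0}^te^{\pm it'\omega}(u_\lambda\bar v_\nu)\,dt',\qquad\nu\le\lambda,$$
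in $H^{\sigma-1}$, uniformly in $t\in J$.

{\bf Case 1:} $8\nu>\lambda$. By \eqref{W1} and \eqref{uv} we get the bound $\lambda^{\sigma-3/2-2s}c_\lambda c_\nu'$. It is summable.

In the other cases $A_{\lambda\nu}$ has frequency $\sim\lambda$, so only square summability in $\lambda$ is needed.

{\bf Case 2:} $8\nu\le\lambda$ and $\sigma<s+2$. We test against $f\in L^2$ of frequency $\sim\lambda$. We apply Lemma \ref{hl} to $\psi(t'-t_0)e^{\mp it'\omega}f$, $1_Jv_\nu$ and $1_{[t_0,t]}u_\lambda$, using \eqref{W1} and \eqref{mu}. This gives the bound
$$\lambda^{\sigma-2-s}\nu^{1/2-s}c_\lambda c'_\nu=(\nu/\lambda)^{s+2-\sigma}\nu^{\sigma-2s-3/2}c_\lambda c'_\nu .$$
Its sum over $\nu$ is $\lesssim c_\lambda\|c'\|_{\ell^\infty}$.

{\bf Case 3:} $8\nu\le\lambda$ and $\sigma\ge s+2$. We may assume that $\lambda$ is large. Written in terms of the Fourier transforms of $e^{-it\Delta}u_\lambda$ and $e^{-it\Delta}v_\nu$, the integral has the phase $\pm\langle\xi-\xi'\rangle-|\xi|^2+|\xi'|^2$. Its modulus is $\sim\lambda^2$. We integrate by parts in $t'$ and use Young's inequality, with $\|\widehat{f_\nu}\|_{L^1}\lesssim\nu^{d/2}\|f_\nu\|_{L^2}$. This gives the bound
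$$\lambda^{\sigma-3-s}\nu^{d/2-s}c_\lambda c'_\nu=(\nu/\lambda)^{s+3-\sigma}\nu^{\sigma-2s-3+d/2}c_\lambda c'_\nu .$$
The first exponent on the right is $\ge0$ and the second is $\le0$. Both vanish only for $(d,s,\sigma)=(3,\frac32,\frac92)$. So the sum over $\nu$ is again $\lesssim c_\lambda\|c'\|_{\ell^\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $U=U_{R,\Lambda}$ and $J=[0,T]$ from Proposition \ref{endpoint}. Below, ``analytic'' refers to the dependence on the data in $U\cap\cH^{s,\sigma}$.

Suppose that $u\in S^r(J)$ is analytic for some $r\ge-\frac14$. By Proposition \ref{prodW}, so is $n\in V^\rho(J)$ with $\rho=\min(\sigma,r+1)$. By Proposition \ref{linear}, so is $u\in S^{r'}(J)$ whenever $-\frac14\le r'\le s$ and $r'<\rho+1$. After finitely many steps we see that $u\in S^r(J)$ is analytic for all $r\le s$ with $r<\sigma+1$.

{\bf Case 1:} $s\ge\sigma+1$. Taking $r=\sigma+\frac12$ we find that $\cB(u,u)\in V^{\sigma+1}(J)$ is analytic. This gives the assertion for $n$, and an extension of $n$ which is analytic in $\tilde V^\sigma$. Proposition \ref{highS} gives the assertion for $u$.

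{\bf Case 2:} $s<\sigma+1$. Now $u\in S^s(J)\cap C^0(J,H^s)$ is analytic. If $\sigma<s+2$, the assertion for $n$ follows from Proposition \ref{highW} for the admissible pair $(s,\max(\sigma,1))$. If $\sigma\ge s+2$, then $s\ge\frac12$. We first use the pair $(s,s+\frac32)$ and find that $n\in C^0(J,H^{s+3/2})$ is analytic. Hence so is $(i\partial_t+\Delta)u=nu\in C^0(J,H^s)$. Then Proposition \ref{highW} applies to $(s,\sigma)$.
\end{proof}

\section{Global well-posedness}

For data in $H^{-1/4}$ the frequencies below $K$ carry the charge $o(K^{1/2})$. We expect them to generate a potential of about this size in $L^2$. By \eqref{H1} such a potential is a small perturbation at frequencies above $K$. The next proposition makes this precise. Let
$$\|f\|_{H^r_K}=\|\langle\xi/K\rangle^r\hat f\|_{L^2},\qquad\|u\|^2_{S^r_K}=\sum_\lambda\langle\lambda/K\rangle^{2r}\|u_\lambda\|^2_{X_\lambda},$$
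and put
$$u^\sharp=\sum_{\lambda\ge2^{10}K}\Pi_{>\lambda^2/64}\,u_\lambda.$$
All implicit constants in this section are independent of $K$.

\begin{prop}\label{large}
There is $\varepsilon>0$ such that the following holds for $K\ge\varepsilon^{-4}$. Let $n=n'+n''$, where $n',n''$ are real and compactly supported in time, $n''$ has frequency $\le2K$, and
\begin{equation}\label{hyp}
\|n'\|_{V^{-1/2}}+K^{-1/2}\|n''\|_{V^0}+K^{-3/2}\|n''\|_{L^2L^\infty}\le\varepsilon .
\end{equation}
Let $r\in\{-\frac38,-\frac14\}$ and $F\in L^2H^r$. Then the solution $u\in S^r$ of $u=\cR(F+nu)$ satisfies
\begin{equation}\label{concl}
\|u\|_{L^\infty H^r_K}+\|u^\sharp\|_{S^r_K}+\|u-u^\sharp\|_{L^2H_K^{r+1}}\lesssim\|F\|_{L^2H^r_K}.
\end{equation}
\end{prop}

\begin{proof}
Apply Proposition \ref{linear} to $e^tu$ on an interval containing the time support of $n$. It shows that $u$ exists, is unique and depends continuously on $n$. We may therefore assume that $n'$ has bounded frequency.

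In Steps 1--3 we allow any $|r|\le\frac38$, and write $\|F\|_r$ for the norm in $L^1H^r_K+L^2H^r_K$. If this norm is finite, then $u\in S^r$. Put $u^\low=P_{\le16K}u$ and
$$\cN u=n'u+n''(u-u^\low),\qquad\text{so that}\quad nu=\cN u+n''u^\low.$$

{\bf Step 1:} Bounds for the potential. By \eqref{hyp} and Bernstein's inequality,
\begin{equation}\label{npp}
\|n''\|_{L^\infty}\lesssim\varepsilon K^2,\qquad\|\partial_tn''\|_W\lesssim\varepsilon K^{3/2},\qquad\|\partial_tn''\|_{L^\infty}\lesssim\varepsilon K^3 .
\end{equation}
Let $\phi_Q$ be translates of a Schwartz function with compactly supported Fourier transform, such that $|\phi_Q|\ge1$ on $Q$. Almost orthogonality gives $\|n''(t)\|^2_{L^2(Q)}\lesssim\sum_\mu\|\phi_Qn''_\mu(t)\|^2_{L^2}$. Hence $\|n''\|_{W_1}\lesssim\|n''\|_{V^0}$. The fundamental theorem of calculus on each interval $I$ then gives
$$\|n''\|_{W_\nu}\lesssim\|n''\|_{W_1}+\nu^{-1}\|\partial_tn''\|_{W_1}\lesssim\varepsilon K^{1/2}\qquad(\nu\ge K).$$

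Write $[\kappa:\nu]=\min(\kappa/\nu,\nu/\kappa)$. We use \eqref{dyadic} for $n'$. In $\cN$ the potential $n''$ couples only comparable frequencies above $K$, and there we use \eqref{H1}. We obtain
\begin{equation}\label{N1}
\|\cR_\beta P_\kappa\cN u\|_{X_\kappa}\lesssim\varepsilon\sum_\nu[\kappa:\nu]^{1/2}\|u_\nu\|_{X_\nu}.
\end{equation}

Let $\cN_h$ be defined like $\cN$, with $\delta_hn'$ and $\delta_hn''$ in place of $n'$ and $n''$. For $\nu\ge K$ and $M\sim\mu^2$ we have
\begin{gather*}
\|\delta_hn'_\mu\|_W\lesssim\varepsilon\mu^{1/2}\min(1,\mu|h|),\qquad\|\Pi_{>M}\delta_hn_\mu'\|_W\lesssim\varepsilon\mu^{-1/2},\\
\|\delta_hn''\|_{W_\nu}\lesssim\varepsilon K^{1/2}\min(1,K|h|).
\end{gather*}
We repeat the proof of \eqref{N1}, placing the $L^2$ norm on $u_\nu$ in the minimum of Lemma \ref{hl}. This gives
\begin{equation}\label{N2}
\|\cR P_\kappa\cN_hu\|_{X_\kappa}\lesssim\varepsilon\sum_\nu[\kappa:\nu]^{1/2}\Big(\min\{1,|h|\max(\kappa,\nu)\}\|u_\nu\|_{X_\nu}+\|u_\nu\|_{L^2}\Big).
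\end{equation}

Call a positive weight $g$ \emph{slow} if $g(\kappa)\lesssim[\kappa:\nu]^{-7/16}g(\nu)$. By Schur's test the matrix $[\kappa:\nu]^{1/2}$ is then bounded for the norm $\|g\,c\|_{\ell^2}$. In particular $\cR_\beta\cN$ has norm $O(\varepsilon)$ on $S^r_K$.

{\bf Step 2:} A crude bound. For $\beta=K^{3/2}$ we write
$$u=\cR_\beta\big(F+\cN u+n''u^\low+i(\beta-1)u\big).$$
By \eqref{N1}, \eqref{easy} and the $L^2L^\infty$ bound in \eqref{hyp},
\begin{equation}\label{crude}
\|u\|_{S^r_K}\lesssim\|F\|_r+K^{3/4}\big(\|u\|_{L^2H^r_K}+\|u^\low\|_{L^\infty L^2}\big).
\end{equation}
For $\lambda\ge2$ we have $|\tau+|\xi|^2|\gtrsim\lambda^2$ on the Fourier support of $\Pi_{\le\lambda^2/64}u_\lambda$. Hence
\begin{equation}\label{ell}
\|u-u^\sharp\|_{L^2H^{r+1}_K}\lesssim\|P_{\le2^{10}K}u\|_{L^2}+K^{-1}\|u\|_{S^r_K}.
\end{equation}

{\bf Step 3:} The commutator estimate. We claim that for every decomposition $u=w+v$
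\begin{equation}\label{comm}
\|u^\sharp\|_{S^r_K}\lesssim\|F\|_r+\varepsilon\big(\|u\|_{L^2H^r_K}+\|w\|_{S^r_K}+K^{-3/4}\|v\|_{S_K^{3/8}}\big).
\end{equation}
Fix $\lambda\ge2^{10}K$. Let $\Pi=\Pi_{>\lambda^2/64}$, $\tilde\Pi=\Pi_{>\lambda^2/256}$ and $y=\Pi u=\tilde\Pi y$. Then
\begin{equation}\label{yeq}
y=\tilde\Pi\cR\big(\Pi F+\cN y+n''y^\low+[\Pi,n'']u^\low+[\Pi,\cN]u\big).
\end{equation}
With $\nu^*=\max(\nu,K)$ define
$$g(\nu)=[\lambda:\nu^*]^{7/16},\qquad\theta(\nu)=\min\big\{1,(\max(\lambda,\nu)/\lambda^2)^{3/4}\big\}.$$
Both $g$ and $g\theta$ are slow, since their logarithmic slopes lie in $\{0,\frac5{16},\pm\frac7{16}\}$. We estimate \eqref{yeq} in the norm $\|y\|_g^2=\sum_\nu g(\nu)^2\|y_\nu\|^2_{X_\nu}$, which is finite because $u\in S^{-3/8}$.

{\bf a.} By \eqref{N1} the term $\cN y$ contributes $O(\varepsilon\|y\|_g)$.

{\bf b.} The next two terms have frequency $\le34K$. For such frequencies $|\tau+|\xi|^2|\gtrsim\lambda^2$ on the support of the symbol of $\tilde\Pi$. So \eqref{transfer} with $\beta=\lambda^2$ gives
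$$\|\tilde\Pi\cR H\|_g\lesssim g(1)\lambda^{-1}\|H\|_{L^2}$$
if $H$ has frequency $\le34K$. The same lower bound gives $g(1)\|y^\low\|_{L^2}\lesssim\lambda^{-1}\|y\|_g$. On $L^2$ the commutator $[\Pi,n'']$ has norm $\lesssim\lambda^{-2}\|\partial_tn''\|_{L^\infty}$. By \eqref{npp} the two terms contribute
$$\lesssim\varepsilon(K/\lambda)^2\|y\|_g+\varepsilon(K/\lambda)^3g(1)\|u^\low\|_{L^2}.$$

{\bf c.} If $k$ is the kernel of $1-\Pi$, then $[\Pi,\cN]u=\int k(h)(\cN_hu)(\cdot-h)\,dh$. Moreover
$$\int|k(h)|\min\{1,|h|\max(\kappa,\nu)\}\,dh\lesssim\theta(\kappa)+\theta(\nu).$$
We apply \eqref{N2} and Schur's test with the weights $g\theta$ and $g$.

We absorb the terms containing $\|y\|_g$. Since $g(\lambda)=1$, we arrive at
$$\|\Pi u_\lambda\|_{X_\lambda}^2\lesssim\sum_\nu g(\nu)^2\Big(\|\cR F_\nu\|_{X_\nu}^2+\varepsilon^2\|u_\nu\|_{L^2}^2+\varepsilon^2\|w_\nu\|_{X_\nu}^2+\varepsilon^2\theta(\nu)^2\|v_\nu\|^2_{X_\nu}\Big).$$
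Now multiply by $(\lambda/K)^{2r}\le(\lambda/K)^{3/4}$ and sum over $\lambda$. This gives \eqref{comm}, because
$$(\lambda/\nu^*)^rg(\nu)\le[\lambda:\nu^*]^{1/16},\qquad(\lambda/\nu^*)^{3/8}g(\nu)\theta(\nu)\le K^{-3/4}[\lambda:\nu^*]^{1/16}.$$

{\bf Step 4:} Positive regularity and duality. Since $n$ is real, the $L^2$ identity gives
$$\|u\|_{L^\infty L^2}+\|u\|_{L^2}\lesssim\|F\|_0.$$
Take $r=\frac38$, $w=0$ and $v=u$. Combining \eqref{crude}, \eqref{ell} and \eqref{comm} we get
$$\|u\|_{L^2H^{3/8}_K}\lesssim\|F\|_{3/8}+(\varepsilon+K^{-1/4})\|u\|_{L^2H_K^{3/8}},$$
and the last term is absorbed. By interpolation with $r=0$, the map $F\mapsto u$ is bounded from $L^1H^r_K$ and from $L^2H^r_K$ to $L^2H^r_K$ for $0\le r\le\frac38$.

Under $u\mapsto\bar u(-t)$ the adjoint of this map becomes the same map for the potential $n(-t)$. That potential also satisfies \eqref{hyp}. So for $r\in\{-\frac38,-\frac14\}$
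\begin{equation}\label{neg}
\|u\|_{L^\infty H^r_K}+\|u\|_{L^2H^r_K}+K^{-3/4}\|u\|_{S^r_K}\lesssim\|F\|_{L^2H^r_K},
\end{equation}
where the last term on the left is bounded by \eqref{crude}.

{\bf Step 5:} Conclusion. The first and third terms in \eqref{concl} are bounded by \eqref{neg} and \eqref{ell}. The function
$$p=\cR(n''u^\low)=u-\cR F-\cR\cN u$$
has frequency $\le34K$. Hence
$$\|p\|_{S_K^{3/8}}\lesssim\|p\|_{S^r_K}\lesssim K^{3/4}\|F\|_{L^2H_K^r}.$$
The Neumann series for $(1-\cR\cN)^{-1}$ converges on $S^r_K$ and on $S^{3/8}_K$. To bound $u^\sharp$ we apply \eqref{comm} with $w=(1-\cR\cN)^{-1}\cR F$ and $v=(1-\cR\cN)^{-1}p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
It suffices to show that solutions with data in $\cH^{-1/4,-1/2}$ are global. The orbit over $[0,T]$ is then compact in this space, and finitely many applications of Theorem \ref{local} give the remaining assertions.

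Suppose that the maximal time of existence $T^*$ is finite. After a translation in time we may assume $T^*\le1$. Put $J=[0,1]$ and $T_0=T^*/2$. For $T_0\le T<T^*$ let $u_T=1_{[T_0,T]}u$, and define on $J$
$$n^0=n_\free+\cB(1_{[0,T_0]}u,1_{[0,T_0]}u),\qquad b_T=\cB(u_T,u_T).$$
Then $n^0\in V^{-1/2}(J)$, and $n=n^0+b_T$ on $[0,T]$. We shall estimate $b_T$ in the norm
$$\mathcal A(b)=\|P_{>K}b\|_{V^{-1/2}(J)}+K^{-1/2}\|P_{\le K}b\|_{V^0(J)}+K^{-3/2}\|P_{\le K}b\|_{L^2(J,L^\infty)}.$$
By Bernstein's inequality
\begin{equation}\label{AV}
\mathcal A(b)\lesssim K^{-1/2}\|b\|_{V^{3/4}(J)}.
\end{equation}
By Proposition \ref{prodW} the dyadic series for $b_T$ converges in $V^{3/4}(J)$, locally uniformly in $T$. Its terms are continuous in $T$, since $\|G\|_{W'}\le\|G\|_{L^1L^2}$. So $\mathcal A(b_T)$ is continuous in $T$, and it vanishes at $T_0$.

Let $\chi$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge T_0$. Put
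$$F=i\chi'e^{-t}u\in L^2H^{-1/4},\qquad m_K=\|F\|_{L^2H_K^{-3/8}}.$$
The function $F$ depends neither on $T$ nor on $K$. Let $\varepsilon_1>0$ be a small multiple of $\min(\varepsilon,\varepsilon_0)$, and choose $\Lambda$ with $\|P_{>\Lambda}n^0\|_{V^{-1/2}(J)}\le\varepsilon_1$. We claim that for all large $K$, uniformly in $T$,
\begin{equation}\label{boot}
\mathcal A(b_T)\le\varepsilon_1\quad\Longrightarrow\quad\mathcal A(b_T)\lesssim K^{-1/2}\|F\|^2_{L^2H^{-1/4}}+K^{-1/2}m_K^2\log K .
\end{equation}

Indeed, if $\mathcal A(b_T)\le\varepsilon_1$ and $K$ is large, the extensions of
$$n'=P_{>\Lambda}n^0+P_{>K}b_T,\qquad n''=P_{\le\Lambda}n^0+P_{\le K}b_T$$
satisfy \eqref{hyp}. Let $\tilde u$ solve $\tilde u=\cR(F+(n'+n'')\tilde u)$. By uniqueness $\tilde u=\chi e^{-t}u$ on $[0,T]$. Put $z=1_{[T_0,T]}e^t\tilde u^\sharp$. It has frequency $\ge K$, so \eqref{concl} gives
\begin{gather*}
\|z\|_{S^{-1/4}}\lesssim K^{-1/4}\|F\|_{L^2H_K^{-1/4}}\le\|F\|_{L^2H^{-1/4}},\\
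\|u_T-z\|_{L^2H_K^{5/8}}+\|u_T+z\|_{L^\infty H_K^{-3/8}}\lesssim m_K .
\end{gather*}
We split $b_T=\cB(z,z)+\cB(u_T-z,u_T+z)$. By Proposition \ref{prodW} and \eqref{AV}, the first part gives the first term in \eqref{boot}.

For the second part we use
$$\|P_\mu(f\bar g)\|_{L^1}\lesssim\langle\mu/K\rangle^{3/8}\|f\|_{H_K^{3/8}}\|g\|_{H_K^{-3/8}}.$$
This follows from the Cauchy-Schwarz inequality, since frequencies of $g$ far above $\max(\mu,K)$ interact only with comparable frequencies of $f$. So the source $G$ of the second part satisfies $\|G_\mu\|_{L^2L^1}\lesssim\langle\mu/K\rangle^{3/8}m_K^2$. By \eqref{W2} and \eqref{W3} its contribution to $\mathcal A(b_T)$ is at most a constant times $m_K^2$ times
$$\Big(\sum_{\mu\ge K}\frac{\log2\mu}{\mu}\Big(\frac\mu K\Big)^{3/4}\Big)^{1/2}+K^{-1/2}\Big(\sum_{\mu\le2K}\log2\mu\Big)^{1/2}+K^{-3/2}\sum_{\mu\le K}\mu\log2\mu .$$
This expression is $\lesssim K^{-1/2}\log K$, which proves \eqref{boot}.

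It remains to choose $K$. We have
$$\sum_KK^{-1/2}m_K^2\lesssim\sum_\lambda\|F_\lambda\|^2_{L^2}\sum_KK^{-1/2}\langle\lambda/K\rangle^{-3/4}\lesssim\|F\|^2_{L^2H^{-1/4}}<\infty.$$
The sum of $1/\log K$ over dyadic $K\ge2$ diverges. Therefore
$$\liminf_{K\to\infty}K^{-1/2}m_K^2\log K=0.$$
We can thus fix a large $K$ for which the bound in \eqref{boot} is less than $\varepsilon_1/2$. By continuity $\mathcal A(b_T)\le\varepsilon_1$ for all $T\in[T_0,T^*)$.

Consequently $(n,\partial_tn)(T)$ is bounded in $H^{-1/2}\times H^{-3/2}$, and $P_{>4K}(n,\partial_tn)(T)$ has norm $O(\varepsilon_1)$ there. By \eqref{concl}, $u(T)$ is bounded in $H^{-1/4}$. So the solution remains in one set $U_{R,4K}$ for $T_0\le T<T^*$. Proposition \ref{endpoint} continues it beyond $T^*$, which is a contradiction.
\end{proof}

\section{Ill-posedness}

The examples in Case 1 below are of the type used in \cite{BHHT,P1}. Those in Case 2 correspond to examples for the Zakharov system in \cite{CHN}.

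\begin{proof}[Proof of Theorem \ref{ill}]
Suppose that such a $C^2$ map exists. For $H^\infty$ data the quadratic term of the flow at $0$ is given by $\cI(n_\free,e^{it\Delta}u_0)$ and $\cB(e^{it\Delta}u_0,e^{it\Delta}u_0)$. It must be bounded from $\cH^{s,\sigma}$ to $C^0([0,T],\cH^{s,\sigma})$. Consider
\begin{align*}
I_t&=\int_0^t\!\int e^{-it'\omega}\phi\;e^{it'\Delta}f\;\overline{e^{it'\Delta}g}\,dx\,dt'\\
&=c\int_0^t\!\iint e^{it'\Phi}\hat\phi(\eta-\xi)\hat f(\xi)\overline{\hat g(\eta)}\,d\xi\,d\eta\,dt',
\end{align*}
where $\Phi=|\eta|^2-|\xi|^2-\langle\eta-\xi\rangle$. The real and imaginary parts of $e^{-it\omega}\phi$ are free waves. So duality and polarization give, for $0\le t\le T$,
\begin{align}
|I_t|&\lesssim\|\phi\|_{H^\sigma}\|f\|_{H^s}\|g\|_{H^{-s}},\label{i1}\\
|I_t|&\lesssim\|\phi\|_{H^{1-\sigma}}\|f\|_{H^s}\|g\|_{H^s}.\label{i2}
\end{align}
We test these estimates with a parameter $N\to\infty$.

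{\bf Case 1:} Resonant interactions. Let $B=[-\frac1N,\frac1N]\times[-1,1]^{d-1}$. Let $\hat f$, $\hat g$ and $\hat\phi$ be the characteristic functions of $pe_1+B$, $p'e_1+B$ and $(p'-p)e_1+2B$. For $(p,p')=(N,N)$ and for $(p,p')=(-N,N+1)$ we have $\Phi=O(1)$ on the supports. Hence $|I_t|\gtrsim N^{-2}$ for a small fixed $t$. Each of the three functions has $L^2$ norm $\sim N^{-1/2}$.

For the first choice \eqref{i2} forces $s\ge-\frac14$. For the second choice \eqref{i1} forces $\sigma\ge-\frac12$, and \eqref{i2} forces $\sigma-2s\le\frac32$.

{\bf Case 2:} Nonresonant interactions. Let $\hat f=\langle\xi\rangle^{-2s}1_{|\xi|\le N}$. Let $\hat g$ and $\hat\phi$ be the characteristic functions of the balls with centre $5Ne_1$ and radii $N$ and $2N$. Then $\Phi=O(N^2)$. If $t$ is a small multiple of $N^{-2}$, we get $|I_t|\gtrsim N^{d-2}\|\hat f\|_{L^1}$. Now \eqref{i1} and \eqref{i2} imply
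$$\Big(\int_{|\xi|\le N}\langle\xi\rangle^{-2s}d\xi\Big)^{1/2}\lesssim N^{\min(\sigma+2-s,\;s+3-\sigma)}.$$
Thus $\sigma-3\le s\le\sigma+2$, and equality in either inequality requires $s>\frac d2$. For $d=3$ this excludes $(\frac32,-\frac12)$ and $(\frac32,\frac92)$. So $(s,\sigma)$ is admissible.
\end{proof}

\end{document}
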